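\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\KM}{\widehat{K}^{M}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremc}[theorem]{Theorem-Construction}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
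\newtheorem{example}[theorem]{Example}

\begin{document}
\title[A motivic Contou-Carr\`ere symbol]{A Motivic Contou-Carr\`ere Symbol\\ and its Reciprocity Laws in Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the $n$-dimensional Contou-Carr\`ere symbol to integral motivic cohomology. Let $X$ be a flat, quasi-projective, generically lci family over an arbitrary commutative ring $A$. To a flag $\xi$ on $X$ we attach maps $H^a(A_{X,\xi},\ZZ(j))\to H^{a-n}(A,\ZZ(j-n))$ for all $a$ and $j$, and we prove the Parshin--Kato reciprocity laws for them. The theorem of Braunling--Groechenig--Wolfson is the case of a constant family and $a=j=n+1$. If $A$ is a local ring containing a field, we obtain symbols of $n+r$ units with values in the $r$-th Milnor $K$-group of $A$. The main tool is a formal glueing theorem for motivic cohomology.
\end{abstract}

\maketitle

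\section{Introduction}

Let $A$ be an algebra over a field $k$. Braunling, Groechenig and Wolfson \cite{BGW} attach to $n+1$ units of $A((t_1))\cdots((t_n))$ a unit of $A$, the higher Contou-Carr\`ere symbol. They prove that these symbols satisfy reciprocity laws on every $n$-dimensional $k$-variety. For $A=k$ this is the case $r=1$ of a larger theory, since the tame symbols
\[
K^M_{n+r}\big(k((t_1))\cdots((t_n))\big)\longrightarrow K^M_r(k)
\]
and their reciprocity laws exist for all $r$ \cite{Kato}. In this article we construct the larger theory over rings. We do so for all of motivic cohomology, without a base field, and for families which need not be constant. The precise statements are Theorems \ref{thm:A} and \ref{thm:B} and Corollary \ref{cor:C}.

\subsection{Earlier work}

The symbol for $n=1$ is due to Contou-Carr\`ere \cite{CC}. Its reciprocity law was proved by Anderson--Pablos Romo \cite{APR} over artinian rings, by Beilinson--Bloch--Esnault \cite{BBE} for smooth families of curves, and recently by Osipov \cite{Osi} for singular families. Osipov--Zhu \cite{OZ} treated $n=2$, with reciprocity over artinian rings.

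For general $n$, the symbol is a composition of boundary maps in $K$-theory \cite[Thm.~1.2]{BGW}, and reciprocity for constant families is \cite[Thm.~1.4]{BGW}. Gorchinskiy--Osipov \cite{GO} developed the local theory over arbitrary rings. Musicantov--Yom Din \cite{MY} proved a reciprocity law for $K$-theory spectra over an artinian base. Over fields, R\"ulling--Saito \cite{RS} have higher local symbols for reciprocity sheaves.

Over rings, these symbols take values in $A^\times$ or in Quillen $K$-theory. A law in Quillen $K$-theory does not give one in Milnor $K$-theory. The map $K^M_r\to K_r$ is not surjective, and it is not injective either: it kills $\{-1,-1,-1,-1\}\in K^M_4(\QQ)$.

\subsection{The motivic symbol}

Elmanto--Morrow \cite{EM} and Bouis \cite{Bou1} have constructed a filtration $F^\star$ on the non-connective $K$-theory of arbitrary rings, whose graded pieces are the motivic complexes $\ZZ(j)[2j]$. This theory is sensitive to nilpotents. For instance $H^1(A,\ZZ(1))=A^\times$ for every ring $A$.

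By a \emph{family} we mean a flat, finitely presented, quasi-projective scheme $X$ over a commutative ring $A$. A \emph{flag} $\xi$ is a suitable chain of closed subsets $Z_0\subset\dots\subset Z_n=X$ with $Z_0$ finite over $A$. Completing along each $Z_m$ in turn and then removing it produces a ring $A_{X,\xi}$. We call $\xi$ \emph{generically lci} if $\Spec A_{X,\xi}$ maps into the locus where $X$ is a local complete intersection of relative dimension $n$ (Definition \ref{def:flag}). The singularities of $X$ along $Z_{n-1}$ are unrestricted. A saturated flag on a $k$-variety $V$ gives a generically lci flag on the \emph{constant family} $V\times_k\Spec A$.

\begin{theoremc}\label{thm:A}
Let $\xi$ be a generically lci flag on a family $X$ over $A$.
\begin{enumerate}
\item There is a map of filtered spectra $\sigma_\xi\colon F^\star(A_{X,\xi})\to\Sigma^nF^{\star-n}(A)$. Up to homotopy it depends only on $(X,\xi)$ and commutes with base change in $A$. It induces maps
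\[
\sigma_\xi\colon H^a(A_{X,\xi},\ZZ(j))\longrightarrow H^{a-n}(A,\ZZ(j-n))\qquad(a,j\in\ZZ).
\]
\item On $K$-theory, $\sigma_\xi$ is a composition of $n$ boundary maps and a direct image. For a constant family and $a=j=n+1$, it sends $\{f_0,\dots,f_n\}$ to the symbol $(f_0,\dots,f_n)^{(-1)^n}$ of \cite{BGW}.
\item For the coordinate flag on $\Aa^n_A$, where $A_{X,\xi}=A((t_1))\cdots((t_n))$, the map $\sigma_\xi$ is split surjective.
\end{enumerate}
\end{theoremc}

See Definition \ref{def:symbol} and Propositions \ref{prop:indep} and \ref{prop:K}.

\subsection{Reciprocity in families}

An \emph{almost saturated flag} $\zeta$ is a flag with one member $Z_i$, $i<n$, left open, together with a set $\Ww$ of ways to fill it (Definition \ref{def:almost}). For a constant family, $\Ww$ consists of all $i$-dimensional subvarieties between $Z_{i-1}$ and $Z_{i+1}$. Each $W\in\Ww$ gives a flag $\xi_W$, and there is a ring $A_{X,\zeta}$ which maps to every $A_{X,\xi_W}$.

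\begin{theorem}\label{thm:B}
Let $\zeta$ be a generically lci almost saturated flag on a family $X$ over $A$. If $i=0$, assume that $Z_1$ is proper over $A$. For all $a,j$ and all $\alpha\in H^a(A_{X,\zeta},\ZZ(j))$, only finitely many $\sigma_{\xi_W}(\alpha)$ are non-zero, and
\[
\sum_{W\in\Ww}\sigma_{\xi_W}(\alpha)=0\qquad\text{in } H^{a-n}(A,\ZZ(j-n)).
\]
The same law holds in $K$-theory, where the lci hypothesis is unnecessary. For constant families, the variety need only be separated rather than quasi-projective.
\end{theorem}

See Theorem \ref{thm:rec}, which gives a null-homotopy of filtered spectra, and Corollary \ref{cor:const}. Taking a constant family and $a=j=n+1$ recovers \cite[Thm.~1.4]{BGW}.

Let $\KM_r$ denote the improved Milnor $K$-theory of a local ring. It is a quotient of $K^M_r$, and equals $K^M_r$ if the residue field is infinite \cite[Prop.~10, Thm.~13]{Kerz}.

\begin{corollary}\label{cor:C}
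Let $A$ be a local ring containing a field, and let $r\ge0$. Every generically lci flag $\xi$ has a symbol
\[
K^M_{n+r}(A_{X,\xi})\longrightarrow \KM_r(A)
\]
which lifts the $K$-theoretic symbol with values in $K_r(A)$. These symbols satisfy the reciprocity law of Theorem \ref{thm:B}.
\end{corollary}

The lci hypothesis cannot be removed from Theorem \ref{thm:A} or Corollary \ref{cor:C} (Example \ref{ex:sharp}). We leave two other points aside. We do not treat non-constant families which are not quasi-projective. In mixed characteristic, the symbol of $n+r$ units lies in $H^r(A,\ZZ(r))$. For henselian local $A$ this group agrees with $\KM_r(A)$ modulo every positive integer \cite[Thm.~E]{Bou2}, and we do not address the integral comparison.

\subsection{Our approach through formal glueing}

The $K$-theoretic symbol rests on two facts about perfect complexes. Those with support in a closed subset do not notice completion along it, and they have direct images. Motivic cohomology is not defined in terms of the category of perfect complexes, so both facts need a replacement. The first is replaced by the following result.

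\begin{theorem}\label{thm:D}
Let $R$ be an animated ring, $I\subset\pi_0R$ a finitely generated ideal, and $\widehat R$ the derived $I$-completion. Then $\Spec R$ and $\Spec\widehat R$ have the same motivic cohomology with supports in $V(I)$, in all weights and degrees.
\end{theorem}

See Theorem \ref{thm:glue}. The analogues for $K$-theory and for arc-sheaves are in \cite{TT} and \cite{BM}. The main step is to deduce formal glueing from Milnor excision, by an argument modelled on Vorst's work on $NK$-groups \cite{Vorst}.

For the second, we embed $X$ in a projective space and apply a single Gysin map at the generic end of the flag. All boundary maps are then taken in the ambient space, where the singularities of $X$ play no role. The Gysin map is due to Tang \cite{Tang}. Once the symbols are in place, reciprocity follows by the localization argument used in \cite{BGW} and \cite{MY}, which \cite{BGW} attributes to Gillet.

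\section{Motivic cohomology}

Schemes are quasi-compact, quasi-separated and derived (locally spectra of animated rings), and fibre products are derived unless we say otherwise. Families are classical. If $A$ is Noetherian or the family is constant, all the completions we use are classical too.

Closed subsets are assumed to have quasi-compact complement, and their preimages are denoted by the same letter. For a presheaf of spectra $M$ put $M_Z(Y)=\fib(M(Y)\to M(Y\setminus Z))$. For $Z\subset Z'$ there is a fibre sequence
\begin{equation}\label{eq:loc}
M_Z(Y)\longrightarrow M_{Z'}(Y)\longrightarrow M_{Z'}(Y\setminus Z).
\end{equation}
We call $M$ \emph{finitary} if it commutes with filtered colimits of rings. For a filtered spectrum $M$ put $M\tw{c}^j=M^{j+c}$.

\subsection{Review of the motivic filtration}

We use the following results.

\begin{itemize}
\item[(M1)] $F=F^\star$ is a Nisnevich sheaf of filtered $E_\infty$-rings, with $F^j=K$ for $j\le0$ and $\gr^jF=\ZZ(j)[2j]$. Rationally the filtration splits, naturally and multiplicatively. A unit $f$ defines a class $\{f\}\in\pi_1F^1$, and a line bundle $L$ defines a class $1-[L^{-1}]\in\pi_0F^1$ lifting $c_1(L)$. See \cite[Thms.~C and D, \S\S3--4]{Bou1}.

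\item[(M2)] The complexes $\ZZ(j)$ satisfy the projective bundle formula on classical schemes \cite[Thm.~F]{Bou2}.

\item[(M3)] For a prime $p$, there is a map $\ZZ(j)/p\to\FF_p(j)^{\mathrm{BMS}}$ to the syntomic cohomology of the $p$-completion, compatible with products and first Chern classes. By construction its fibre $G$ depends only on the classical truncation. By \cite[Thm.~5.10]{Bou1} and \cite[Rem.~8.4.4]{BL},
\[
G=\fib\big(R\Gamma_{\text{\'et}}(-,u_!\mu_p^{\otimes j})\to L_{\mathrm{cdh}}\tau^{>j}\FF_p(j)^{\mathrm{syn}}\big),
\]
where $u$ is the inclusion of the locus on which $p$ is invertible. Both terms are finitary cdh sheaves in non-negative cohomological degrees. The functors $R\Gamma_{\text{\'et}}(-,u_!\mu_p^{\otimes j})$ and $\tau^{>j}\FF_p(j)^{\mathrm{syn}}$ do not change when a ring is divided by a henselian ideal \cite[proof of Prop.~2.7]{Bou2}.

\item[(M4)] $\FF_p(j)^{\mathrm{BMS}}$ is built, by finitely many natural fibre sequences, from shifts of the functors $R\Gamma(-,\wedge^aL_{-/\ZZ})/p$; see \cite[\S5]{AMMN} and \cite[\S\S5.5, 7.4]{BL}. It satisfies the projective bundle formula on classical schemes \cite[\S9.1]{BL}.
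\end{itemize}

A complex vanishes if it vanishes rationally and modulo every prime. So (M1), (M3) and (M4) give a \emph{d\'evissage principle}. To show that $F$ takes a given square to a cartesian square, or commutes with a given filtered colimit, it suffices to show this for $K$, for the functors $R\Gamma(-,\wedge^aL_{-/\ZZ})$, and for the functors $G$.

For classical schemes the next proposition is in \cite{Bou1,Bou2}. We include its extension to derived schemes. For quasi-smooth closed immersions and their blow-ups we refer to \cite{KR}. Locally they are base changes of the origin in $\Aa^c_\ZZ$ and of its blow-up.

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item[(a)] $F$ is finitary.
\item[(b)] If $D\to Y$ is a projective bundle of relative dimension $c$, the powers of $x=1-[\Oo(-1)]$ give an equivalence $\bigoplus_{e=0}^cF(Y)\tw{-e}\simeq F(D)$.
\item[(c)] $F$ takes the blow-up square of a quasi-smooth closed immersion to a cartesian square.
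\end{enumerate}
\end{proposition}

\begin{proof}
(a) follows by d\'evissage.

(b) We may assume that $Y$ is affine and $D=\PP^c_Y$. The claim holds for $K$, so it suffices to treat the graded pieces. Rationally, the weight one component of $x$ is congruent to $x$ modulo $x^2$. Its powers therefore form a homogeneous basis of $K(D)_\QQ$ over $K(Y)_\QQ$, which gives the claim.

By (M4), $\FF_p(j)^{\mathrm{BMS}}$ commutes with sifted colimits of animated rings, so it satisfies the formula for all $Y$. By (M2), $G$ then satisfies it for classical $Y$, and hence for all $Y$. Thus so does $\ZZ(j)/p$.

(c) For $K$ this is \cite[Thm.~A]{Khan}, and for $G$ it is cdh descent. For the cotangent complex we may assume that the square is the base change, along an affine $Y\to S=\Aa^c_\ZZ$, of the blow-up square of the origin. For a corner $T$ of the latter square, $R\Gamma(T_Y,\wedge^aL_{T_Y/\ZZ})$ has a natural finite filtration with graded pieces
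\[
\wedge^bL_{Y/\ZZ}\otimes_{\Oo(S)}R\Gamma(T,\wedge^{a-b}L_{T/S}).
\]
Let $M_a$ be the total fibre of the square $T\mapsto R\Gamma(T,\wedge^aL_{T/S})$. For $Y=S$, the classical blow-up formula for Hodge cohomology shows by induction on $a$ that $M_a=0$. The claim for all $Y$ follows.
\end{proof}

\subsection{Formal glueing}

\begin{definition}\label{def:nbhd}
An affine morphism $Y'\to Y$ is a \emph{neighbourhood} of a closed subset $Z\subset Y$ if its base change to some finitely presented closed subscheme of $Y^{\mathrm{cl}}$ with support $Z$ is an isomorphism.
\end{definition}

Locally we have a map $R\to S$ and a finitely generated ideal $I\subset\pi_0R$. The cofibre $C$ of $R\to S$ is connective, and the condition says $C\otimes_R\pi_0R/I=0$. Using Postnikov towers, this gives $C\otimes_RM=0$ for every connective $M$ whose homotopy groups are each killed by a power of $I$. In particular $\pi_0R/I^e\cong\pi_0S/I^e$ for all $e$, and $C\otimes_R\kappa=0$ for the Koszul algebra $\kappa$ on generators of $I$.

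Conversely, $C\otimes_R\kappa=0$ implies the condition, because $\pi_0R/I$ is a $\kappa$-algebra. So the derived $I$-completion is a neighbourhood.

\begin{theorem}\label{thm:glue}
If $Y'\to Y$ is a neighbourhood of $Z$, then $F_Z(Y)\to F_Z(Y')$ is an equivalence of filtered spectra.
\end{theorem}

We begin with a statement about classical rings. A functor satisfies \emph{Milnor excision} if, whenever $R\to R'$ maps an ideal $J$ isomorphically onto an ideal, it takes the square formed by $R$, $R'$, $R/J$ and $R'/J$ to a cartesian square.

\begin{lemma}\label{lem:vorst}
Let $M$ be a finitary functor from commutative rings to spectra which satisfies Milnor excision. Put $M_t(R)=\fib(M(R)\to M(R[1/t]))$. Let $R\to S$ be a ring map, and let $t\in R$ be a non-zero-divisor on both rings with $R/t\cong S/t$. Then $M_t(R)\simeq M_t(S)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that $R\to S$ is surjective, with kernel $J$. Then $J\subset tR$, and $J=tJ$ because $S$ has no $t$-torsion. So $R\to R[1/t]$ maps $J$ isomorphically onto an ideal, and the claim is Milnor excision.

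\emph{Step 2.} Let $B$ be an $R$-algebra without $t$-torsion. The colimit of $B[y]\to B[y]\to\cdots$ along $y\mapsto ty$ is $B+yB[1/t][y]$. Step 1 applies to its projection to $B$. Since $M$ is finitary, every $\alpha\in\pi_*M_t(B[y])$ therefore satisfies $\alpha(t^ey)=\alpha(0)$ for $e\gg0$.

\emph{Step 3.} Given $s\in S$, put $s_0=s$ and choose $a_m\in R$ and $s_{m+1}\in S$ with $s_m=a_m+ts_{m+1}$. Let
\[
R_s=\varinjlim\big(R[x_0]\to R[x_1]\to\cdots\big),\qquad x_m\mapsto a_m+tx_{m+1}.
\]
This is a flat $R$-algebra with $R_s/t=R/t$. It maps to $S$ by $x_m\mapsto s_m$.

We claim that $M_t(B)\simeq M_t(B\otimes_RR_s)$ for every $B$ as in Step 2. The map is injective on homotopy groups, since each $B\to B[x_m]$ has a retraction. For surjectivity, let $\alpha\in\pi_*M_t(B[x_m])$. Step 2, applied over $B[x]$ to the class $\alpha(x+y)$, gives $\alpha(x+t^ey)=\alpha(x)$ for some $e$. In $B[x_{m+e}]$ we have $x_m=b+t^ex_{m+e}$ with $b\in R$. Substituting $x=b$ and $y=x_{m+e}$ shows that the image of $\alpha$ there is $\alpha(b)$, which comes from $B$.

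\emph{Step 4.} Let $\widetilde S$ be the tensor product over $R$ of all $R_s$, $s\in S$. By Step 3 and finitariness, $M_t(R)\simeq M_t(\widetilde S)$. The map $\widetilde S\to S$ is surjective, so $M_t(\widetilde S)\simeq M_t(S)$ by Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
By Zariski descent we may work with $R\to S$, $I$, $C$ and $\kappa$ as above. We use d\'evissage.

\emph{$K$-theory.} The category of $R$-modules supported on $Z$ has the compact generator $\kappa$, so $C\otimes_RM=0$ for all such modules $M$. Thus $-\otimes_RS$ is fully faithful on them. It takes $\kappa$ to a compact generator, so it is an equivalence on perfect complexes supported on $Z$. The localization theorem gives the claim.

\emph{The cotangent complex.} Since $\kappa\simeq S\otimes_R\kappa$, base change gives $\wedge^aL_{S/R}\otimes_R\kappa=0$ for $a>0$. By the transitivity filtration, the cofibre of $\wedge^aL_{R/\ZZ}\to\wedge^aL_{S/\ZZ}$ is killed by $-\otimes_R\kappa$. So its cohomology with supports in $Z$ vanishes.

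\emph{The functor $G$.} Let $V$ be a henselian valuation ring and $\mathfrak p$ a prime ideal. Then $V/\mathfrak p$ and $V_{\mathfrak p}$ are henselian valuation rings, and cdh sheafification does not change the values of a finitary functor on such rings. So (M3) gives $G(V)\simeq G(V/\mathfrak p)$ and $G(V_{\mathfrak p})\simeq G(k(\mathfrak p))$, and $G$ takes the square of these four rings to a cartesian square. A finitary cdh sheaf with this property satisfies Milnor excision \cite[Thm.~3.3.4]{EHIK}.

We may replace $R$ and $S$ by their $\pi_0$ and use classical fibre products. For an $R$-scheme $T$ put
\[
\Phi(T)=\fib\big(G_Z(T)\to G_Z(T\times_RS)\big).
\]
This is a finitary cdh sheaf in non-negative degrees. It therefore vanishes if it vanishes at the points of the cdh topology, that is, on henselian valuation rings $V$ over $R$.

Write $IV=(t)$ and $S'=V\otimes_RS$, so that $S'/t^e=V/t^e$ for all $e$. If $t=0$ then $S'=V$. Otherwise let $J$ be the $t$-power torsion of $S'$. The $t$-adic completion of $S'$ is that of $V$ and has no $t$-torsion, so $J\subset\bigcap_et^eS'$. Hence $J^2=0$ and $(S'/J)/t=V/t$. Since $G$ is insensitive to nilpotents, Lemma \ref{lem:vorst} for $V\to S'/J$ gives $\Phi(V)=0$.
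\end{proof}

\subsection{Direct images}

By Proposition \ref{prop:basic}(b), the transition maps $F(Y)\tw{-e}\to F(Y)\tw{-N}$ of the filtration define
\[
p_*\colon F(Y\times\PP^N)\longrightarrow F(Y)\tw{-N}.
\]
This map is $F(Y)$-linear and natural in $Y$. On $K$-theory it sends $x^e=[\Oo_{\PP^{N-e}}]$ to $1$, so there it is the usual direct image. We define $p_*$ for a product of projective spaces by iteration. The order is immaterial, since every basis monomial goes to $1$. By naturality, $p_*$ also acts on cohomology with supports pulled back from $Y$.

The following construction is Tang's \cite{Tang}, specialized to $F$. We prove the properties we need.

\begin{proposition}\label{prop:gysin}
A quasi-smooth closed immersion $\iota\colon Z\to Y$ of codimension $c\ge1$ has an $F(Y)$-linear Gysin map $\iota_*\colon F(Z)\to F_Z(Y)\tw{c}$ with the following properties.
\begin{enumerate}
\item[(a)] It commutes with base change.
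\item[(b)] On $K$-theory it is the usual direct image.
\item[(c)] Let $s\colon Z\to Q$ be a map to a product of projective spaces of total dimension $d$. Then $\iota_*$ is homotopic to
\[
F(Z)\xrightarrow{(\iota,s)_*}F_{Z\times Q}(Y\times Q)\tw{c+d}\xrightarrow{\,p_*\,}F_Z(Y)\tw{c}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be the blow-up of $Y\times\PP^1$ in $Z\times0$. Its exceptional divisor is $D=\PP(\mathcal N\oplus\Oo)$, where $\mathcal N$ is the normal bundle. It contains the blow-up $\widetilde Y$ of $Y\times0$ in $Z\times 0$, whose exceptional divisor is $D'=\PP(\mathcal N)$. Write $F(T,T')$ for the fibre of $F(T)\to F(T')$. Comparing the two blow-up squares gives a fibre sequence
\[
F_Z(Y\times\PP^1,Y\times0)\longrightarrow F_Z(B,\widetilde Y)\xrightarrow{\ \rho\ }F(D,D').
\]

By Proposition \ref{prop:basic}(b), $F(D,D')$ is a free $F(Z)$-module on one generator of filtration $c$. Two generators differ by a unit of $\pi_0F^0(Z)=K_0(Z)$. The class $[z_*\Oo_Z]$ of the zero section $z\colon Z\to D$ generates $K(D,D')$, so exactly one generator lifts it. We use this one to identify $F(D,D')=F(Z)\tw{-c}$.

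Likewise, $F(Y\times\PP^1,Y\times0)$ is free on $x\in\pi_0F^1(\PP^1_\ZZ,0)$. The restriction of $x$ to $\infty$ is zero, and we fix a null-homotopy over $\ZZ$ once and for all. Then the restriction $\rho_\infty\colon F_Z(B,\widetilde Y)\to F_Z(Y\times\infty)$ is naturally null on the first term of the sequence. So it factors as $\rho_\infty\simeq\iota_*\rho$. This defines $\iota_*$, and (a) is clear.

The strict transform $\tilde\iota\colon Z\times\PP^1\to B$ is a quasi-smooth closed immersion which misses $\widetilde Y$. Its base changes to $D$ and to $Y\times\infty$ are $z$ and $\iota$. Suppose we have maps $\theta_{\tilde\iota}$, $\theta_z$, $\theta_\iota$ of the same type as the Gysin maps, compatible with these two base changes. Suppose also that $\theta_z$ induces the identity $F(Z)\to F(D,D')\tw{c}=F(Z)$. Then $\gamma=\theta_{\tilde\iota}\circ\mathrm{pr}^*$ gives a map $F(Z)\to F_Z(B,\widetilde Y)\tw{c}$ with $\rho\gamma\simeq\mathrm{id}$, and so
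\[
\theta_\iota\simeq\rho_\infty\gamma\simeq\iota_*\rho\gamma\simeq\iota_*.
\]

Applying this argument in $K$-theory to the usual direct images proves (b). For (c), apply it to $\theta_\iota=p_*(\iota,s)_*$ and its analogues for $\tilde\iota$ and $z$. The map $\theta_z$ is $F(D)$-linear, hence $F(Z)$-linear via $D\to Z$. The endomorphism of $F(Z)$ which it induces is thus multiplication by an element of $\pi_0F^0(Z)=K_0(Z)$. By (b) this element is $1$.
\end{proof}

\section{The motivic symbol via boundary maps}

\subsection{Flags in a family}

We call a closed subset \emph{affine} if it is affine for some, equivalently any, subscheme structure. The derived completion $Y^\wedge_Z$ and the henselization $Y^h_Z$ along an affine closed subset are affine schemes. They are recalled in Appendix \ref{app}.

\begin{definition}\label{def:flag}
Let $X$ be a family over $A$, and let $n\geq1$. A \emph{flag} $\xi$ is a chain of closed subsets $\emptyset=Z_{-1}\subset Z_0\subset\dots\subset Z_n=X$, with $Z_0$ finite over $A$, for which the recursion
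\begin{equation}\label{eq:tower}
X_{-1}=X,\qquad X_m=(X_{m-1}\setminus Z_{m-1})^\wedge_{Z_m}\qquad(0\le m\le n)
\end{equation}
is defined. This means that $Z_m$ is affine on $X_{m-1}\setminus Z_{m-1}$ for each $m$. We write $X_n=\Spec A_{X,\xi}$. The flag is \emph{generically lci} if $X_n$ maps into the open subset of $X$ which is syntomic of relative dimension $n$ over $A$.
\end{definition}

Both conditions are stable under base change in $A$.

\begin{example}
The affineness condition holds if each $Z_{m-1}$ is locally on $Z_m$ the zero set of one function. For $X=\Aa^n_A$ and $Z_m=V(t_{m+1},\dots,t_n)$, all completions are along regular sequences, and
\[
\Oo(X_m)=A((t_1))\cdots((t_m))[[t_{m+1},\dots,t_n]].
\]
\end{example}

\begin{example}\label{ex:const}
Let $V$ be an integral quasi-projective $k$-variety of dimension $n$, with a chain of integral closed subsets $Z_m$ of dimension $m$ and generic points $\eta_m$. Let $X=V\times_k\Spec A$.

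By induction and Lemma \ref{lem:compl}(a), the map $X_m\to V$ factors through $\Spec\Oo_{V,\eta_m}$. There $Z_{m+1}\setminus Z_m=\{\eta_{m+1}\}$ is affine, so we have a flag. The ring $\Oo(X_{m+1})$ is the completion at $\eta_{m+1}$ of the localization of $\Oo(X_m)$ at $\eta_{m+1}$.

The derived completion of a flat module over a Noetherian ring is the classical completion, and it is again flat \cite[Tag 0AGW]{Stacks}. So all $X_m$ are classical, and $A_{X,\xi}$ is the iterated localization and completion of $\Oo_V\otimes_kA$ used in \cite{BGW}. The flag is generically lci, since $V$ is a local complete intersection near $\eta_n$.
\end{example}

\subsection{Boundary maps in an ambient space}

Let $\xi$ be a generically lci flag. Choose a product $P$ of projective spaces over $A$, of total dimension $N>n$, and a closed embedding of $X$ in a quasi-compact open subset $U\subset P$. Since $X$ is flat and finitely presented, $\Oo_X$ is a perfect $\Oo_U$-module.

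Run the recursion \eqref{eq:tower} on $U$, with the same closed subsets $Z_m$. By induction and Lemma \ref{lem:compl}(c), this gives schemes $U_m$ with $X_m=X\times_UU_m$. Since $\xi$ is generically lci, $\iota\colon X_n\to U_n$ is quasi-smooth of codimension $N-n$.

For $1\le m\le n$, Theorem \ref{thm:glue} and the sequence \eqref{eq:loc} give
\[
\partial_m\colon F_{Z_m}(U_m)\simeq F_{Z_m}(U_{m-1}\setminus Z_{m-1})\longrightarrow\Sigma F_{Z_{m-1}}(U_{m-1}).
\]
Since $Z_0$ is finite over $A$, it is closed in $P$, and we also have
\[
\tr\colon F_{Z_0}(U_0)\simeq F_{Z_0}(P)\longrightarrow F(P)\xrightarrow{\,p_*\,}F(A)\tw{-N}.
\]

\begin{definition}\label{def:symbol}
The \emph{motivic Contou-Carr\`ere symbol} is the $F(A)$-linear map
\[
\sigma_\xi=\tr\circ\,\partial_1\circ\dots\circ\partial_n\circ\iota_*\colon\ F(A_{X,\xi})\longrightarrow\Sigma^nF(A)\tw{-n}.
\]
\end{definition}

Each factor commutes with base change in $A$. On graded pieces we get maps $\ZZ(j)(A_{X,\xi})\to\ZZ(j-n)(A)[-n]$.

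\begin{proposition}\label{prop:indep}
Up to homotopy, $\sigma_\xi$ does not depend on the embedding. It does not change if $X$ is replaced by a quasi-compact open subset containing $Z_0$.
\end{proposition}

\begin{proof}
Shrinking $U$ around $Z_0$ does not change the $U_m$ with $m\geq0$. Two embeddings can be compared with their product. So it suffices to compare $X\subset U$ with the graph embedding $X\subset U'=U\times Q$ of a map $s\colon X\to Q$ to a product of projective spaces.

Functoriality of completion gives affine maps $g_m\colon U'_m\to U_m\times Q$ over $U'$. After base change along $X\to U'$, both source and target become $X_m$. Thus $g_m$ is a neighbourhood of $X$, and hence of every closed $T\subset X$. By Theorem \ref{thm:glue} we can define, omitting twists,
\[
q_*\colon F_T(U'_m)\simeq F_T(U_m\times Q)\longrightarrow F_{T\times Q}(U_m\times Q)\xrightarrow{\,p_*\,}F_T(U_m).
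\]

The graph meets $Z_m\times Q$ exactly in $Z_m$. By Zariski excision, the same formula therefore defines $q_*$ after removing $Z_m$. These maps commute with restriction to the next stage and with the sequences \eqref{eq:loc}, so $q_*\partial'_m\simeq\partial_mq_*$. We have $\tr\circ\,q_*\simeq\tr'$ by the definition of $p_*$ for products. Finally, $q_*\iota'_*\simeq\iota_*$ by Proposition \ref{prop:gysin}(a) and (c).
\end{proof}

In particular, $\sigma_\xi$ is defined for a constant family whether or not the variety is quasi-projective.

\section{Comparison with Quillen and Milnor $K$-theory}

\subsection{Quillen $K$-theory}

For any flag, generically lci or not, the \emph{$K$-theoretic symbol} is the composition
\[
K(X_n)\xrightarrow{\partial_n}\Sigma K_{Z_{n-1}}(X_{n-1})\to\cdots\xrightarrow{\partial_1}\Sigma^nK_{Z_0}(X_0)\simeq\Sigma^nK_{Z_0}(X)\xrightarrow{\pi_*}\Sigma^nK(A),
\]
where $\pi\colon X\to\Spec A$ is the structure map. For constant families this is the map of \cite[\S3]{BGW}, whose sign conventions we adopt.

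\begin{proposition}\label{prop:K}
On $K$-theory, $\sigma_\xi$ is the $K$-theoretic symbol. Parts (2) and (3) of Theorem \ref{thm:A} hold.
\end{proposition}

\begin{proof}
On $K$-theory, $\iota_*$ and $p_*$ are the usual direct images. Direct image along $X_m\to U_m$ preserves perfect complexes and commutes with base change, so it commutes with the maps $\partial_m$. This proves the first claim. The same argument shows that the formula of Definition \ref{def:symbol}, with the usual direct image as $\iota_*$, computes the $K$-theoretic symbol of an arbitrary flag.

The map $\pi_1F^1(A)\to H^1(A,\ZZ(1))=A^\times$ is the determinant, as one checks on local rings. So (2) follows from the formula
\[
(f_0,\dots,f_n)^{(-1)^n}=\det\pi_*\partial_1\cdots\partial_n\{f_0,\dots,f_n\}
\]
of \cite[Thm.~1.2 and \S6]{BGW}.

For (3), the element $\sigma_\xi\{t_1,\dots,t_n\}$ lies in $\pi_0F^0(A)=K_0(A)$, where it equals $\pm1$. By $F(A)$-linearity, multiplication by $\pm\{t_1,\dots,t_n\}$ is a section.
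\end{proof}

\subsection{Milnor $K$-theory}

For a local ring $A$ containing a field, products of units give an isomorphism $\KM_r(A)\cong H^r(A,\ZZ(r))$ \cite[Thm.~7.12]{EM}.

\begin{lemma}\label{lem:local}
For such $A$, the map $\pi_rF^r(A)\to H^r(A,\ZZ(r))=\KM_r(A)$ is an isomorphism.
\end{lemma}

\begin{proof}
It is surjective because the target is generated by symbols. For injectivity we show that $\pi_rF^{r+1}(A)=0$.

Let $L^\star$ be the left Kan extension of $F^\star$ from local essentially smooth $\ZZ$-algebras. On such algebras $F^\star$ is the classical motivic filtration \cite{BK}, so $F^j$ is $j$-connective. Hence $L^j(A)$ is $j$-connective. Moreover $L^0(A)=\tau_{\ge0}K(A)$ by \cite[App.~A]{EHKSY}, and $\gr^jL(A)=(\tau^{\le j}\ZZ(j)(A))[2j]$ by \cite[Thm.~D]{Bou2}.

Let $C^j$ be the cofibre of $L^j(A)\to F^j(A)$. Then $C^0$ has homotopy only in negative degrees, and $\gr^jC$ only in degrees $\le j-1$. By induction, $C^{j+1}$ has homotopy only in degrees $\le j-1$. So $\pi_rL^{r+1}(A)$ and $\pi_rC^{r+1}$ both vanish.
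\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}, given Theorem \ref{thm:B}]
Products of units satisfy the Steinberg relation in motivic cohomology, because it holds on $\Aa^1\setminus\{0,1\}$ over the prime field. So we can compose
\[
K^M_{n+r}(A_{X,\xi})\to H^{n+r}(A_{X,\xi},\ZZ(n+r))\xrightarrow{\sigma_\xi}H^r(A,\ZZ(r))=\KM_r(A).
\]
Here the Milnor $K$-theory of an animated ring means that of its $\pi_0$.

For units $f_1,\dots,f_{n+r}$, the class $\sigma_\xi\{f_1,\dots,f_{n+r}\}\in\pi_rF^r(A)$ maps both to this symbol and to the $K$-theoretic one. Under Lemma \ref{lem:local}, the map $\pi_rF^r(A)\to K_r(A)$ is the natural map on symbols. So the first symbol lifts the second. Reciprocity is the case $a=j=n+r$ of Theorem \ref{thm:B}.
\end{proof}

\begin{example}[The lci hypothesis is needed]\label{ex:sharp}
Let $A=\QQ[\varepsilon]/(\varepsilon^2)$ and
\[
B=A[x,y,z]/(xy,\ yz,\ zx,\ x^2-\varepsilon y,\ y^2-\varepsilon z,\ z^2-\varepsilon x).
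\]
This multiplication table is associative, as all triple products of $x,y,z$ vanish. So $B$ is free over $A$ on $1,x,y,z$. Put $(b_1,b_2,b_3)=(1+x,1+y,1+z)$. For the coordinate flag on the family $\Aa^n_B$ over $A$, the $K$-theoretic symbol of $\{t_1,\dots,t_n,b_1,b_2,b_3\}$ is, up to sign, the transfer $\beta\in K_3(A)$ of $\{b_1,b_2,b_3\}$.

Write $a=\bar a+\varepsilon a'$ for elements of $A$ and for matrices over $A$. By the Leibniz rule,
\[
\lambda(a_0\otimes a_1\otimes a_2\otimes a_3)=\bar a_0a_1'a_2'a_3'
\]
vanishes on Hochschild boundaries, so it is a functional on $HH_3(A/\QQ)$. The Dennis trace of a symbol $\{u_1,u_2,u_3\}$ is
\[
\pm\sum_{w\in S_3}\sgn(w)\,(u_1u_2u_3)^{-1}\otimes u_{w1}\otimes u_{w2}\otimes u_{w3}.
\]
So $\lambda$ vanishes on the traces of symbols of $A$.

The Dennis trace commutes with transfers, and the transfer on Hochschild homology is induced by $B\to M_4(A)$ and the generalized trace. Hence the value of $\lambda$ on the trace of $\beta$ is
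\[
\pm\sum_{w\in S_3}\sgn(w)\Tr\big(\bar h\,b'_{w1}b'_{w2}b'_{w3}\big),\qquad h=(b_1b_2b_3)^{-1}.
\]
The matrices $b_1'$, $b_2'$, $b_3'$ send $x\mapsto y$, $y\mapsto z$, $z\mapsto x$ respectively, and kill the other basis vectors. The matrix $\bar h$ fixes $x,y,z$. So the odd permutations give trace $1$ and the even ones give $0$, and the value is $\pm3$.

Thus $\beta$ is not a sum of symbols, even rationally. By Lemma \ref{lem:local}, the $K$-theoretic symbol of this flag has no filtered refinement as in Theorem \ref{thm:A}.
\end{example}

\section{Reciprocity}

\subsection{Reciprocity for families}

\begin{definition}\label{def:almost}
Let $X$ be a family and $0\le i<n$. An \emph{almost saturated flag} $\zeta$ consists of closed subsets $Z_m$, $m\ne i$, and a non-empty set $\Ww$ of closed subsets. Inserting any $W\in\Ww$ as $Z_i$ must give a flag $\xi_W$. These flags share the scheme $X_{i-1}$. For finite non-empty $S\subset\Ww$, let $W_S$ be the union of its members. We require the following.
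\begin{enumerate}
\item[(a)] The members of $\Ww$ are pairwise disjoint on $X_{i-1}\setminus Z_{i-1}$.
\item[(b)] For a cofinal collection of sets $S$, the subset $Z_{i+1}$ is affine on $X_{i-1}\setminus W_S$.
\item[(c)] The recursion \eqref{eq:tower} can be continued from
\[
X^\zeta_{i+1}=\Big(\varprojlim_S\,(X_{i-1}\setminus W_S)^h_{Z_{i+1}}\Big)^{\wedge}_{Z_{i+1}}.
\]
\end{enumerate}
We write $X^\zeta_n=\Spec A_{X,\zeta}$. We call $\zeta$ \emph{generically lci} if $X^\zeta_n$ maps into the open subset of $X$ which is syntomic of relative dimension $n$.
\end{definition}

If $\Ww$ is finite, this amounts to taking $Z_i=W_\Ww$ and omitting the completion along $Z_i$. For $n=1$, $A_{X,\zeta}$ is then the ring of functions on the affine complement of the punctures.

Let $X^W_m$ denote the schemes attached to $\xi_W$. By (a) and Lemma \ref{lem:compl}(a), the members of $\Ww$ other than $W$ have empty preimage in $X^W_i$. So $X^W_i\setminus W$ maps to every $X_{i-1}\setminus W_S$. By Lemma \ref{lem:compl}(b) we obtain maps $X^W_m\to X^\zeta_m$ for $m>i$, and in particular $A_{X,\zeta}\to A_{X,\xi_W}$. If $\zeta$ is generically lci, then so is each $\xi_W$.

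\begin{theorem}\label{thm:rec}
Let $\zeta$ be a generically lci almost saturated flag. If $i=0$, assume that $Z_1$ is proper over $A$. Then there is a map of filtered spectra
\[
F(A_{X,\zeta})\longrightarrow\bigoplus_{W\in\Ww}\Sigma^nF(A)\tw{-n}
\]
whose components are induced by the symbols $\sigma_{\xi_W}$, and whose composition with the sum map is null-homotopic. For $K$ in place of $F$, the lci hypothesis can be dropped.
\end{theorem}

\begin{proof}
We omit shifts and twists. Choose $X\subset U\subset P$, and form $U^W_m$ and $U^\zeta_m$ as we did for $X$. By Lemma \ref{lem:compl}(c), their base changes to $X$ are $X^W_m$ and $X^\zeta_m$. Put $Y=U_{i-1}$ and $Y^\circ=Y\setminus Z_{i-1}$. Theorem \ref{thm:glue} and Proposition \ref{prop:basic}(a) give
\[
F_{Z_{i+1}}(U^\zeta_{i+1})\simeq M:=\varinjlim_SF_{Z_{i+1}}(Y\setminus W_S).
\]
So the schemes $U^\zeta_m$ provide a map
\[
\delta=\partial_{i+2}\circ\dots\circ\partial_n\circ\iota_*\colon F(A_{X,\zeta})\longrightarrow M.
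\]

By Definition \ref{def:almost}(a), $F_{W_S}(Y^\circ)=\bigoplus_{W\in S}F_W(Y^\circ)$. The colimit of the sequences \eqref{eq:loc} is thus a fibre sequence
\begin{equation}\label{eq:key}
\bigoplus_{W\in\Ww}F_W(Y^\circ)\xrightarrow{\ \phi\ }F_{Z_{i+1}}(Y^\circ)\longrightarrow M.
\end{equation}
Let $\partial$ be its boundary map. Pullback along $U^W_i\to Y^\circ$ maps \eqref{eq:key} to the sequence defining $\partial_{i+1}$ for $\xi_W$. On first terms, it is the projection to $F_W(Y^\circ)\simeq F_W(U^W_i)$. The Gysin map and the higher boundary maps commute with pullback along $U^W_m\to U^\zeta_m$. So the $W$-component of $\partial\delta$ is the map $\partial_{i+1}\cdots\partial_n\iota_*$ of $\xi_W$, restricted to $F(A_{X,\zeta})$.

The remaining factor of $\sigma_{\xi_W}$ is
\[
\psi_W=\tr\circ\,\partial_1\circ\dots\circ\partial_i\colon F_W(Y^\circ)\longrightarrow F(A).
\]
We take $(\bigoplus_W\psi_W)\circ\partial\circ\delta$ as the map of the theorem.

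There is a single map $\psi\colon F_{Z_{i+1}}(Y^\circ)\to F(A)$ which restricts along $\phi$ to every $\psi_W$. For $i\ge1$, take the boundary map $F_{Z_{i+1}}(Y^\circ)\to\Sigma F_{Z_{i-1}}(Y)$ followed by $\tr\circ\,\partial_1\cdots\partial_{i-1}$. For $i=0$, the proper subset $Z_1$ is closed in $P$, and we take
\[
F_{Z_1}(U)\simeq F_{Z_1}(P)\longrightarrow F(P)\xrightarrow{\,p_*\,}F(A).
\]
The sum of the symbols is therefore $\psi\phi\partial\delta$. It is null because $\phi\partial$ is.

For $K$-theory, use the usual direct image as $\iota_*$, as in the proof of Proposition \ref{prop:K}.
\end{proof}

Graded pieces and homotopy groups commute with direct sums. So Theorem \ref{thm:rec} implies Theorem \ref{thm:B}, apart from its last sentence.

\subsection{Reciprocity for constant families}

Let $V$ be an integral separated $k$-scheme of finite type and dimension $n$. Fix a chain of integral closed subsets $Z_m$ of dimension $m\neq i$, with generic points $\eta_m$. Let $\Ww$ be the set of all integral closed subsets of dimension $i$ between $Z_{i-1}$ and $Z_{i+1}$. Put $X=V\times_k\Spec A$.

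For quasi-projective $V$, these data satisfy Definition \ref{def:almost}. For $i=0$, conditions (a) and (b) are clear. For $i\ge1$, the scheme $X_{i-1}$ lies over $\Spec\Oo_{V,\eta_{i-1}}$. There $Z_{i+1}$ is a two-dimensional local scheme, and $\Ww$ is its set of curves. They meet only in the closed point, and $Z_{i+1}\setminus W_S$ is affine whenever $W_S$ is the zero set of one function.

In both cases, removing all $W$ leaves only $\eta_{i+1}$. So (c) and the lci condition follow as in Example \ref{ex:const}. The ring $A_{X,\zeta}$ is obtained from $\Oo_V\otimes_kA$ by localizing and completing successively at the points $\eta_m$, $m\ne i$. This description makes sense for any $V$. The ring $A_\zeta(V)$ of \cite[\S7]{BGW}, which is formed by removing finitely many $W$ at a time, maps to it.

\begin{corollary}\label{cor:const}
If $i=0$, assume that $Z_1$ is proper over $k$. Then the conclusion of Theorem \ref{thm:B} holds for $X$, whether or not $V$ is quasi-projective.
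\end{corollary}

\begin{proof}
For $i\ge1$, replace $V$ by an affine open subset containing $Z_0$. For $i=0$ we use the construction from Chow's lemma.

Cover $Z_1$ by finitely many affine open subsets $V_l\subset V$ containing $\eta_1$. Embed each $V_l$ in a projective space $P_l$, and let $V'$ be the closure of $\bigcap_lV_l$ in $\prod_lP_l$. The points $\eta_m$ define an almost saturated flag on $V'$ with the same ring $A_{X,\zeta}$. Theorem \ref{thm:rec} applies to it. Let $Z_1'$ be its curve, and let $\nu\colon C\to Z_1$ and $\nu'\colon C\to Z_1'$ be the common normalization.

For a closed point $x\in Z_1\cap V_l$ and $c\in C$, we have $\nu(c)=x$ if and only if $\mathrm{pr}_l\,\nu'(c)=x$. Indeed, both say that the valuation of $c$ has centre $x$ on $Z_1\cap V_l$. So the finite sets $T_x=\nu'(\nu^{-1}x)$ partition the closed points of $Z_1'$, and $T_x=Z_1'\cap\mathrm{pr}_l^{-1}(x)$.

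Let $\delta'$ and $\delta_l$ be the maps $\delta$ for $V'\subset\prod_lP_l$ and for $V_l\subset P_l$. Near $\eta_1$, the first embedding is a graph over the second. So the proof of Proposition \ref{prop:indep}, applied to the schemes $U^\zeta_m$, shows that $p_*$ along $\mathrm{pr}_l$ carries $\delta'$ to $\delta_l$. Over an open subset of $P_l$ in which $V_l$ is closed, $p_*$ also gives a map between the sequences \eqref{eq:key}. It sends the summands indexed by $T_x$ to the summand indexed by $x$, and it commutes with $\tr$.

Hence $\sigma_{\xi_x}=\sum_{y\in T_x}\sigma_{\xi_y}$ on $F(A_{X,\zeta})$, and the law for $V'$ gives the law for $V$.
\end{proof}

\appendix

\section{Derived completion along an affine closed subset}\label{app}

Affine \'etale neighbourhoods exist in much greater generality \cite{AHHR}. The case we need has a short proof.

\begin{lemma}\label{lem:compl}
Let $Y$ be a scheme whose classical truncation has an ample line bundle, and let $Z\subset Y$ be an affine closed subset. Then $Z$ has \'etale neighbourhoods $\Spec R\to Y$. Let $Y^h_Z$ be their limit, and let $Y^\wedge_Z$ be the spectrum of the derived completion of $R$ along $Z$.
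\begin{enumerate}
\item[(a)] Both $Y^h_Z$ and $Y^\wedge_Z$ are neighbourhoods of $Z$ on which every point specializes into $Z$. Any neighbourhood $\Spec R'\to Y$ may be used to compute $Y^\wedge_Z$.
\item[(b)] Both are functorial for maps $Y'\to Y$ which send $Z'$ into $Z$, and $Y^\wedge_Z\to Y$ factors naturally through $Y^h_Z$.
\item[(c)] Both commute with base change along a closed immersion $T\to Y$ for which $\Oo_T$ is a perfect $\Oo_Y$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
The \'etale sites of $Y$ and $Y^{\mathrm{cl}}$ agree, so for existence we may assume that $Y$ is classical. Give $Z$ a finitely presented subscheme structure. By the Jouanolou--Thomason theorem \cite[Prop.~4.4]{Wei}, there is a torsor $\pi\colon J\to Y$ under a vector bundle $\mathcal V$ with $J$ affine. It has a section $s$ over the affine scheme $Z$.

The difference $y-s(\pi y)$ defines a section of $\pi^*\mathcal V$ over $\pi^{-1}Z$. Extend it to $J$. Its zero scheme is affine and equals $s(Z)$ over $Z$. By the Jacobian criterion it is \'etale over $Y$ along $s(Z)$. A suitable principal open subset is the required neighbourhood. Since $Y$ is separated, affine \'etale neighbourhoods form a cofiltered system.

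Both $Y^h_Z$ and $Y^\wedge_Z$ are neighbourhoods and are henselian along $Z$, which gives the first part of (a). A map of derived complete rings is an equivalence if it becomes one after tensoring with the Koszul algebra. Comparing two affine neighbourhoods with their fibre product gives the second part.

A map from a henselian pair to $(Y,Z)$ lifts uniquely to every \'etale neighbourhood. Together with the universal property of derived completion, this gives (b). For (c), a quotient of a henselian pair is henselian, and tensoring with a perfect module commutes with derived completion.
\end{proof}

\end{document}
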